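\documentclass[aps,prd,10pt,onecolumn,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\def\ri{{\rm i}}
\def\rd{{\rm d}}
\def\rD{{\rm D}}
\def\tr{{\rm tr}}
\def\vol{{\rm vol}}
\def\cD{{\cal D}}

\begin{document}

\title{Non-Abelian multi-black holes in conformal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Israel-Wilson-Perj\'es metric is shown to solve the SU($N$) Bach-Yang-Mills equations, at a distinguished value of the coupling, with a gauge field given in closed form. This yields asymptotically flat spacetimes with any number of non-Abelian black holes, at arbitrary positions and without conical singularities, as well as stationary generalizations. For arbitrary coupling, static black holes with holonomy group SU($N$) and any analytic horizon geometry are proved to exist.
\end{abstract}

\maketitle

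\section{Introduction}

In general relativity, several black holes can rarely be kept at rest without struts or strings. The classic exception is the Majumdar-Papapetrou solution~\cite{Majumdar,Papapetrou}, where electric repulsion balances gravity and the field equations reduce to the Laplace equation\footnote{Its interpretation as a collection of extremal black holes is due to Hartle and Hawking~\cite{HH}.}. A complex harmonic function leads instead to the stationary metrics of Israel, Wilson and Perj\'es (IWP)~\cite{Perjes,IW}. Non-Abelian analogs are known in supergravity, where scalar fields take part in the balance~\cite{Bueno,Meessen}.

In this paper, we show that conformal gravity admits the same superposition of black holes with a pure Yang-Mills field as the only source. Every IWP metric solves the Bach-Yang-Mills equations when the coupling constant has a value fixed by an embedding of $\mathfrak{su}$(2) in the gauge algebra. Since the theory is conformally invariant, this dimensionless constant is its only continuous parameter.

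Black holes of the SU(2) theory have been studied under spherical symmetry~\cite{BV,FL}. In particular, Fan and L\"u found an exact extremal solution at one value of the coupling~\cite{FL}, which turns out to be the one-center member of our family. Flores-Alfonso constructed the first SU($N$) solutions, using a meron on the Riegert metric and on a C-metric~\cite{FA}. Merons have since been coupled to other models~\cite{AD,DG}. The fields of Ref.~\cite{FA} exist for any coupling, but their holonomy algebra is one-dimensional. Their departure from spherical symmetry preserves an axis and generically brings conical singularities.

Our starting point is a known way of producing gauge fields, which is to take the self-dual spin connection of a metric rescaled by a harmonic function~\cite{CD,AHS,EH}. In Lorentzian signature this connection is usually complex. We find that a complex rescaling of an IWP metric makes it real, and that it then sources exactly the Bach tensor of that metric. The resulting black holes need have no spatial symmetry, their horizons are analytic, and their field strength is non-Abelian wherever it is nonzero. As far as we know, they are the first non-Abelian multi-black holes of conformal gravity that are regular on and outside the horizons.

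We then drop the condition on the coupling, at the price of replacing closed formulas by convergent series. For every $N$ and every coupling we obtain an infinite-dimensional family of static black holes. It contains the nonextremal black holes of Ref.~\cite{FA}, and it also contains solutions whose holonomy is all of SU($N$).

\section{Spherical Symmetry and Holonomy}

We first fix our conventions and review the two exact solutions closest to ours. The gauge potential $A$ is a traceless anti-Hermitian matrix of one-forms and $F=\rd A+A\wedge A$. The field equations, normalized as in Ref.~\cite{FA}, are\footnote{For anti-Hermitian $A$ they follow from the Lagrangian $W^2+e^{-2}\,\tr F^2$.}
\begin{subequations}\label{eom}
\begin{align}
 \rD\star F&=0,\label{YM}\\
 B_{\mu\nu}&=T_{\mu\nu}=-\frac{1}{2e^2}\tr\left(F_{\mu\alpha}F_\nu{}^\alpha-\frac14F^2g_{\mu\nu}\right),\label{Bach}
\end{align}
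\end{subequations}
with $B_{\mu\nu}=(\nabla^\alpha\nabla^\beta+\frac12R^{\alpha\beta})W_{\mu\alpha\nu\beta}$. Under $g\to\Omega^2g$, Eq.~\eqref{YM} is unchanged and both sides of Eq.~\eqref{Bach} are multiplied by $\Omega^{-2}$.

Let $S_a$ be nonzero Hermitian $N\times N$ matrices with $[S_a,S_b]=\ri\varepsilon_{abc}S_c$. If they form a sum of irreducible representations of dimensions $N_j$, then
\begin{equation}\label{kappa}
 \tr(S_aS_b)=\kappa\,\delta_{ab},\qquad \kappa=\sum_j\frac{N_j(N_j^2-1)}{12}.
\end{equation}
A potential $A=-\ri A^aS_a$ with real $A^a$ has $F=-\ri F^aS_a$, where $F^a=\rd A^a+\frac12\varepsilon_{abc}A^b\wedge A^c$, and
\begin{equation}\label{tmunu}
 T_{\mu\nu}=\frac{\kappa}{2e^2}\,t_{\mu\nu},\qquad
 t_{\mu\nu}=F^a_{\mu\alpha}F^a_\nu{}^\alpha-\frac14F^a_{\alpha\beta}F^{a\alpha\beta}g_{\mu\nu}.
\end{equation}

Both known solutions have the form
\begin{equation}\label{spherical}
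 \rd s^2=-f\rd t^2+\frac{\rd R^2}{f}+R^2\,\rd\bm n\cdot\rd\bm n,\qquad
 A^a=(w-1)\,\varepsilon_{abc}n_b\,\rd n_c,
\end{equation}
where $\bm n$ is the radial unit vector. The meronic black holes of Ref.~\cite{FA} have $w=0$ and Riegert's function~\cite{Riegert}
\begin{equation}
 f=a+bR+cR^2+\frac dR,\qquad 1-a^2+3bd=\frac{3\kappa}{2e^2}.
\end{equation}

We measure how non-Abelian a field is by its holonomy algebra. By the Ambrose-Singer theorem~\cite{AS}, this is the span of all components of $F$ after parallel transport to a fixed point. Equation~\eqref{spherical} gives $\rD n_a=w\,\rd n_a$. For the meron, $n_aS_a$ is therefore covariantly constant, while $F^a=-n_a\sin\theta\,\rd\theta\wedge\rd\phi$. Its holonomy algebra is $\mathfrak u(1)$ for every $N$, in line with the local equivalence to a Dirac monopole noted in Ref.~\cite{FA}. The C-metrics of that work carry the same potential.

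The solution of Fan and L\"u~\cite{FL} has $N=2$ and $g_s=1$ in their notation, which is $e^2=1/2$ in ours. A conformal transformation that shifts $1/R$ brings it to
\begin{equation}\label{FL}
 f=\left(1-\frac mR\right)^2,\qquad w=1-\frac{2m}{R}.
\end{equation}
In this frame the metric is extremal Reissner-Nordstr\"om, which suggests that such black holes can be superposed.

\section{Non-Abelian Multi-Black Holes}

Let $V$ be a nowhere vanishing complex harmonic function on a domain of $\mathbb R^3$, and let $*$ be the flat Hodge star there. The IWP metric is
\begin{subequations}\label{solution}
\begin{equation}\label{IWP}
 \rd s^2=-\frac{(\rd t+\omega)^2}{|V|^2}+|V|^2\rd x^a\rd x^a,\qquad
 \rd\omega=\ri*\!\left(\bar V\rd V-V\rd\bar V\right).
\end{equation}
We supplement it with the real potential
\begin{equation}\label{potential}
 A^a=2\,\varepsilon_{abc}\,\partial_b\ln|V|\,\rd x^c+2\,\partial_a(\arg V)\,\frac{\rd t+\omega}{|V|^2}.
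\end{equation}
\end{subequations}
For real $V$ this is the spin connection of the optical metric $V^4\rd x^a\rd x^a$. Identifying an SU(2) field with a spatial spin connection is familiar from the off-shell supersymmetric backgrounds of Refs.~\cite{GM,KZ}. Here we must impose the field equations.

It is convenient to set $u=\ln V$, to denote its partial derivatives by subscripts, and to define
\begin{equation}
 p=\rd u+\rd\bar u,\qquad q=\rd u-\rd\bar u,\qquad
 \xi=-\ri\,\frac{\rd t+\omega}{|V|^2},\qquad s^a=*\rd x^a,\qquad
 \sigma^a=s^a+\xi\wedge\rd x^a .
\end{equation}
We also write $\vol=\rd x^1\wedge\rd x^2\wedge\rd x^3$. The ansatz and the Laplace equation become
\begin{equation}\label{basic}
\begin{gathered}
 \rd s^2=|V|^2(\xi^2+\rd x^a\rd x^a),\qquad A^a=q_a\xi+\varepsilon_{abc}p_b\rd x^c,\\
 \rd\xi=\xi\wedge p+q_as^a,\qquad u_{cc}+u_cu_c=0.
\end{gathered}
\end{equation}
The $\sigma^a$ and their conjugates $\bar\sigma^a=s^a-\xi\wedge\rd x^a$ are eigenforms of $\star$ with opposite eigenvalues. We call the former self-dual.

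Let us begin with the field strength. From Eq.~\eqref{basic},
\begin{subequations}
\begin{align}
 \rd A^a&=(q_ap_b-\partial_bq_a)\,\xi\wedge\rd x^b+(q_aq_b-\partial_ap_b+\delta_{ab}\partial_cp_c)\,s^b,\\
 \tfrac12\varepsilon_{abc}A^b\wedge A^c&=(p_aq_b-\delta_{ab}p_cq_c)\,\xi\wedge\rd x^b+p_ap_b\,s^b.
\end{align}
\end{subequations}
All products of $u_a$ with $\bar u_b$ cancel in the sum, leaving
\begin{equation}\label{F}
 F^a=M_{ab}\,\sigma^b+\bar M_{ab}\,\bar\sigma^b,\qquad
 M_{ab}=-u_{ab}+2u_au_b-\delta_{ab}u_cu_c .
\end{equation}
The matrix $M$ is symmetric, and it is traceless because $V$ is harmonic. Equivalently, it is the trace-free part of $\frac12V^2\partial_a\partial_bV^{-2}$.

To establish the Yang-Mills equations it suffices to show that $F^{+a}=M_{ab}\sigma^b$ is covariantly closed, since the anti-self-dual part $F^{-a}$ is its complex conjugate and $A^a$ is real. Using $\rd\sigma^b=\xi\wedge p\wedge\rd x^b+q_b\vol$, we find
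\begin{subequations}
\begin{align}
 \rD F^{+a}&=\left(\partial_bM_{ab}+2u_bM_{ab}\right)\vol+C_{ad}\;\xi\wedge s^d,\\
 C_{ad}&=-\varepsilon_{cbd}\partial_cM_{ab}+\varepsilon_{cbd}p_cM_{ab}-\varepsilon_{abd}M_{bc}p_c+\varepsilon_{acb}q_cM_{bd}.\label{C}
\end{align}
\end{subequations}
The coefficient of $\vol$ is $V^{-2}$ times
\begin{equation}
 \partial_b(V^2M_{ab})=\partial_b\left(-VV_{ab}+3V_aV_b-\delta_{ab}V_cV_c\right)=(-1+3-2)V_bV_{ab}=0 .
\end{equation}
For the other coefficient we use the identity, valid for any symmetric matrix $Y$,
\begin{equation}\label{eps}
 \varepsilon_{bcd}Y_{ab}+\varepsilon_{abd}Y_{cb}+\varepsilon_{acb}Y_{db}=Y_{bb}\,\varepsilon_{acd}.
\end{equation}
With $Y=M$, it shows that the two middle terms of Eq.~\eqref{C} add up to $\varepsilon_{acb}p_cM_{bd}$. With $Y_{ab}=u_{ab}$, it then gives
\begin{align}
 C_{ad}&=-\varepsilon_{cbd}\partial_cM_{ab}+2\varepsilon_{acb}u_cM_{bd}\nonumber\\
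 &=-2u_c\left(\varepsilon_{bcd}u_{ab}+\varepsilon_{abd}u_{cb}+\varepsilon_{acb}u_{db}+\varepsilon_{acd}u_bu_b\right)\nonumber\\
 &=-2\varepsilon_{acd}u_c\,(u_{bb}+u_bu_b)=0 .
\end{align}
Thus $\rD F^{\pm a}=0$, and Eq.~\eqref{YM} holds.

The Bach tensor can be found from two standard facts. Let $\hat g$ be a four-dimensional metric with orthonormal coframe $\hat e^0,\hat e^a$, and let $\Sigma^a=\hat e^0\wedge\hat e^a+\frac12\varepsilon_{abc}\hat e^b\wedge\hat e^c$. First, the equations
\begin{equation}\label{compat}
 \rd\Sigma^a+\varepsilon_{abc}A^b\wedge\Sigma^c=0
\end{equation}
have a unique solution $A^a$, the self-dual spin connection of $\hat g$~\cite{Plebanski,CDJM}. The $\Sigma^a$ are covariantly constant under the combined Levi-Civita and gauge derivative, and
\begin{equation}\label{FR}
 F^a_{\mu\nu}=-\frac12\hat R_{\mu\nu\rho\sigma}\Sigma^{a\rho\sigma}.
\end{equation}
Second, the Bach tensor may be computed from the self-dual Weyl tensor~\cite{Derdzinski,PR},
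\begin{equation}\label{chiral}
 \hat B_{\mu\nu}=\left(2\hat\nabla^\alpha\hat\nabla^\beta+\hat R^{\alpha\beta}\right)\hat W^+_{\mu\alpha\nu\beta}.
\end{equation}
These facts, like the conformal covariance of $B_{\mu\nu}$, are algebraic identities in the coframe and its derivatives. They therefore hold for complex metrics.

We apply them to
\begin{equation}
 \hat g=\bar V^2g,\qquad \Sigma^a=V\bar V^3\sigma^a .
\end{equation}
Our potential satisfies $\varepsilon_{abc}A^b\wedge\sigma^c=\xi\wedge(p-q)\wedge\rd x^a-2p_a\vol$. Adding $\rd\sigma^a$ gives
\begin{equation}
 \rD\sigma^a=-(2p-q)\wedge\sigma^a=-\rd\ln(V\bar V^3)\wedge\sigma^a,
\end{equation}
which is Eq.~\eqref{compat}. Hence \eqref{potential} is the self-dual spin connection of $\hat g$. By Eq.~\eqref{FR}, the scalar curvature of $\hat g$ is proportional to the trace of $M$, so it vanishes. The rest of Eq.~\eqref{FR} then reads
\begin{equation}\label{split}
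 \hat W^+_{\mu\nu\rho\sigma}=-\frac12F^{+a}_{\mu\nu}\Sigma^a_{\rho\sigma},\qquad
 F^{-a}_{\mu\nu}=-\frac12\left(\hat R_\mu{}^\rho\Sigma^a_{\rho\nu}-\hat R_\nu{}^\rho\Sigma^a_{\rho\mu}\right).
\end{equation}
Since $F^{+a}$ is self-dual and covariantly closed, the first relation shows that $\hat W^+$ is divergence free. Only the Ricci term survives in Eq.~\eqref{chiral}. On the other hand, Eq.~\eqref{split} and the tracelessness of $\hat W^+$ give
\begin{equation}
 \hat t_{\mu\nu}=2\hat g^{\alpha\beta}F^{+a}_{\mu\alpha}F^{-a}_{\nu\beta}
 =2\hat R^{\alpha\beta}\hat W^+_{\mu\alpha\nu\beta}=2\hat B_{\mu\nu}.
\end{equation}
Both sides have the same conformal weight, so the real metric obeys $B_{\mu\nu}=\frac12t_{\mu\nu}$. Comparison with Eq.~\eqref{tmunu} proves our main result.

\emph{For every $N\geq2$, every embedding of $\mathfrak{su}(2)$ in $\mathfrak{su}(N)$ and every IWP metric, the configuration \eqref{solution} solves the Bach-Yang-Mills equations with}
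\begin{equation}\label{coupling}
 e^2=\kappa .
\end{equation}
For the irreducible embedding used in Ref.~\cite{FA} this is $e^2=N(N^2-1)/12$. As a check, take $V=1+m/r$ and $R=r+m$. Equation~\eqref{solution} reduces to Eq.~\eqref{FL}, and for $N=2$ we recover the coupling $e^2=1/2$ of Fan and L\"u.

Let us now examine these solutions. By Eq.~\eqref{F}, the magnetic and electric fields are proportional to ${\rm Re}\,M$ and ${\rm Im}\,M$. A nonzero real symmetric traceless matrix has rank at least two. At every point where $F\neq0$, two components of the field strength therefore fail to commute, and the holonomy algebra is $\mathfrak{su}$(2). Unlike the meron, the field is not even locally equivalent to an Abelian one. At such a point the energy density is positive, so $B_{\mu\nu}\neq0$. It follows that the metric is not conformally Einstein there, and that condition \eqref{coupling} is necessary for this ansatz.

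Static black holes are obtained from
\begin{equation}\label{MP}
 V=H=1+\sum_{k}\frac{m_k}{r_k},\qquad r_k=|\bm x-\bm x_k|,\qquad\omega=0,
\end{equation}
with any finite number of distinct centers $\bm x_k$ and any $m_k>0$. The metric is that of Majumdar and Papapetrou. It is asymptotically flat, and both fields are analytic away from the centers, so there are no struts or strings. Three centers that are not collinear already leave no axis of symmetry.

It remains to check that the gauge field is regular on the horizons. We do so in a form that also covers the next subsection. Place a center at the origin, write $\bm x=r\bm n$, and suppose that $V=m/r+h$, with $h$ analytic and $h_0=h(0)>0$. Suppose also that $\omega$ is analytic in $(r,\bm n)\in\mathbb R\times S^2$ near $r=0$. Then $P=rV$ is analytic and nonzero there, and $|P|^2-P_0$ is divisible by $r^2$, where $P_0=m^2+2mh_0r$. In terms of an advanced time with $\rd t=\rd v-P_0\,\rd r/r^2$,
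\begin{subequations}\label{extension}
\begin{align}
 \rd s^2&=-\frac{r^2}{|P|^2}(\rd v+\omega)^2+\frac{2P_0}{|P|^2}(\rd v+\omega)\rd r
 +\frac{|P|^4-P_0^2}{r^2|P|^2}\rd r^2+|P|^2\rd\bm n\cdot\rd\bm n,\\
 A^a&=-2\varepsilon_{abc}n_b\rd n_c+2\varepsilon_{abc}\,{\rm Re}\!\left(\frac{\partial_bP}{P}\right)\rd(rn_c)
 +2\,{\rm Im}\!\left(\frac{\partial_aP}{P}\right)\frac{r^2(\rd v+\omega)-P_0\rd r}{|P|^2}.
\end{align}
\end{subequations}
Because $\partial_aP=n_ah+r\partial_ah$, every term is analytic in $(v,r,\bm n)$, and the metric is nondegenerate at $r=0$. The whole solution thus extends analytically across $r=0$. This is a degenerate Killing horizon with round sections of radius $m$.

Near a center and near infinity, respectively, Eq.~\eqref{F} gives
\begin{equation}\label{Masym}
 M_{ab}=-\frac{3h_0}{mr}Q_{ab}+O(1),\qquad
 M_{ab}=-\frac{3\sum_km_k}{r^3}Q_{ab}+O(r^{-4}),
\end{equation}
where $Q_{ab}=n_an_b-\frac13\delta_{ab}$. By analyticity, the field strength is nonzero on a dense open subset of the exterior. It decays too fast to carry a magnetic charge, as happens for the colored black holes of general relativity~\cite{VG,Bizon}.

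\subsection{Stationary Generalization}

Asymptotically flat IWP metrics that are not static do not describe regular black holes, under the hypotheses of Refs.~\cite{HH,CRT}. Conformal gravity allows other asymptotics. Take the centers in the plane $z=0$ and set
\begin{subequations}\label{stationary}
\begin{align}
 V&=H+\ri\beta z,\\
 \omega&=-\beta\left[x\,\rd y-y\,\rd x+\sum_k2m_k\frac{(x-x_k)\rd y-(y-y_k)\rd x}{r_k}\right],
\end{align}
\end{subequations}
with $\beta$ real. In polar coordinates about $\bm x_k$, the $k$th term of the sum is $2m_kr\sin^2\theta\,\rd\phi$, and
\begin{equation}
 \rd(r\sin^2\theta\,\rd\phi)=*\left(r^{-1}\rd z-z\,\rd r^{-1}\right).
\end{equation}
Hence $\rd\omega=2\beta*(z\,\rd H-H\rd z)$, as Eq.~\eqref{IWP} requires. The form $\omega$ is globally defined, so there are no Misner strings. It is analytic in $(r,\bm n)$ at each center, and $h_0$ is real there, so Eq.~\eqref{extension} applies to every horizon.

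Choose a ball $|\bm x|\leq L$ with the centers in its interior, and let $|\beta|(L+2\sum_km_k)<1$. In the ball we have $|\omega|<1\leq|V|^2$. Thus $\rd t$ is timelike and the exterior has no closed causal curves. Now divide the metric by $\Omega^2$, where $\Omega(\bm x)$ is smooth, is positive inside the ball, is constant near each center, and vanishes on the boundary with $|\rd\Omega|_g=1$. The result is an asymptotically locally anti-de Sitter solution with any number of black holes, whose gauge field has both electric and magnetic parts.

For $\beta\neq0$ these spacetimes are not static in any conformal frame. Indeed, near a center ${\rm Im}\,M_{ab}$ is the trace-free part of $-\beta\,\partial_a\partial_b(r^3z)/(mr^2)$, up to $O(r)$. Together with the first expansion in Eq.~\eqref{Masym}, this gives
\begin{equation}
 {\rm Im}(M_{ab}M_{ab})=\frac{36\,h_0\beta\cos\theta}{m^2r}+O(1).
\end{equation}
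By Eq.~\eqref{split}, the left side is a nonzero multiple of the Pontryagin density, which vanishes for conformally static metrics.

\section{Black Holes with Full Holonomy}

The solutions above take values in an $\mathfrak{su}$(2) subalgebra and require Eq.~\eqref{coupling}. We now remove both restrictions for a single nonextremal black hole. Let $\cal H$ be a closed analytic surface with local coordinates $y^i$, and consider
\begin{subequations}\label{ansatz}
\begin{gather}
 \rd s^2=-\rho^2\rd t^2+\rd\rho^2+\gamma_{ij}(\rho,y)\rd y^i\rd y^j,\qquad A=a_i(\rho,y)\rd y^i,\\
 \gamma=\gamma_0+\rho^2\gamma_1+\rho^3\zeta(\rho,y),\qquad a=a_0+\rho\,\eta(\rho,y).
\end{gather}
\end{subequations}
The free data are a Riemannian metric $\gamma_0$, a symmetric tensor $\gamma_1$ and an $\mathfrak{su}(N)$-valued one-form $a_0$, all analytic on $\cal H$. The conformal gauge is the Graham-Lee form~\cite{GL} of the optical metric. We solve for $\zeta$ and $\eta$ by the method of majorants for Fuchsian equations~\cite{BG,KR}, which Moncrief applied to horizons in general relativity~\cite{Moncrief}.

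Put $X^0=\rho\sinh t$ and $X^1=\rho\cosh t$. The first two terms of the metric become the Minkowski plane, whose wave operator we denote by $\Box$. The terms of fourth order in the Bach tensor are contained in
\begin{equation}
 \tfrac12\nabla^2R_{\mu\nu}-\tfrac1{12}g_{\mu\nu}\nabla^2R-\tfrac16\nabla_\mu\nabla_\nu R .
\end{equation}
Keeping only the highest $X$ derivatives, we have $R_{ij}\simeq-\frac12\Box\gamma_{ij}$ and $R\simeq-\gamma^{ij}\Box\gamma_{ij}$. Therefore
\begin{equation}
 B_{ij}\simeq-\frac14\left(\Box^2\gamma_{ij}-\frac13\gamma_{ij}\gamma^{kl}\Box^2\gamma_{kl}\right),\qquad
 \rD^\mu F_{\mu i}\simeq\Box a_i .
\end{equation}
The algebraic map acting on $\Box^2\gamma$ is invertible, since $\cal H$ is two-dimensional. The components of Eq.~\eqref{eom} tangent to $\cal H$ are thus equivalent to
\begin{equation}\label{tangential}
 \Box^2\gamma={\cal F},\qquad\Box a={\cal G}.
\end{equation}
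Here $\cal F$ and $\cal G$ are polynomials in $\gamma^{-1}$, in $\partial_X^j\partial_y^\alpha\gamma$ with $j\leq3$ and $j+|\alpha|\leq4$, and in $\partial_X^j\partial_y^\alpha a$ with $j\leq1$ and $j+|\alpha|\leq2$.

By boost invariance it is enough to impose Eq.~\eqref{tangential} at $t=0$. There, $\partial_X^j$ acts on functions of $\rho$ as $\rho^{-j}$ times a polynomial of degree at most $j$ in $\cD=\rho\partial_\rho$. In particular, $\Box=\rho^{-2}\cD^2$. The term $\rho^2\gamma_1$ is polynomial in $X$, so it produces no negative powers of $\rho$. We obtain
\begin{equation}\label{fuchs}
 (\cD+1)^2(\cD+3)^2\zeta=\rho\,{\cal F},\qquad(\cD+1)^2\eta=\rho\,{\cal G}.
\end{equation}
The unknowns enter the right sides only through
\begin{equation}\label{arguments}
 \rho^{3-j}\partial_y^\alpha\cD^l\zeta\quad(l\leq j\leq3,\ |\alpha|\leq4-j),\qquad
 \rho^{1-j}\partial_y^\alpha\cD^l\eta\quad(l\leq j\leq1,\ |\alpha|\leq2-j).
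\end{equation}
Equation~\eqref{fuchs} fixes the coefficients of $\rho^n$ in terms of lower ones. It therefore has exactly one formal power series solution, which vanishes at $\rho=0$. The ansatz and its field equations keep their form under $\rho\to-\rho$, so uniqueness implies that $\gamma$ and $a$ are series in $\rho^2$.

To prove convergence, collect in a vector $Z$ the series
\begin{equation}
 \zeta_{l,\alpha}=\rho^{|\alpha|}\partial_y^\alpha\cD^l\zeta\quad(l+|\alpha|\leq3),\qquad
 \eta_{l,\alpha}=\rho^{|\alpha|}\partial_y^\alpha\cD^l\eta\quad(l+|\alpha|\leq1).
\end{equation}
Each expression in \eqref{arguments} is either a nonnegative power of $\rho$ times a component of $Z$ or, when $|\alpha|$ is maximal, a component of $\partial_yZ$. The components with $\alpha=0$ obey Eq.~\eqref{fuchs} written as a first-order system. For the others, write $\partial_y^\alpha=\partial_i\partial_y^{\alpha'}$. Then
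\begin{equation}
 (\cD+1)\zeta_{l,\alpha}=\rho\,\partial_i\left[(|\alpha'|+2)\,\zeta_{l,\alpha'}+\zeta_{l+1,\alpha'}\right],
\end{equation}
and likewise for $\eta$. Altogether,
\begin{equation}
 (\cD+K)Z=\rho\,\Phi(\rho,y,Z,\partial_yZ),\qquad Z|_{\rho=0}=0,
\end{equation}
where $\Phi$ is analytic near $\rho=0$ and $K$ is a constant matrix with eigenvalues $1$ and $3$.

The coefficient of $\rho^n$ in $Z$ is $(n+K)^{-1}$ times that of $\rho^{n-1}$ in $\Phi$. There is a constant $C$ such that the absolute row sums of $(n+K)^{-1}$ are at most $C/n$ for all $n\geq1$. Fix a point $y_0$, and let $\tilde\Phi$ be a convergent series that majorizes every component of $\Phi$ about $(0,y_0,0,0)$. By induction on $n$, the series $Z$ is majorized by the solution of
\begin{equation}
 \partial_\rho\tilde Z_I=C\,\tilde\Phi(\rho,y,\tilde Z,\partial_y\tilde Z),\qquad\tilde Z|_{\rho=0}=0,
\end{equation}
which converges by the Cauchy-Kovalevskaya theorem. The local solutions agree on overlaps by uniqueness. Since $\cal H$ is compact, $\gamma$ and $a$ are analytic in $y$ and in $\rho^2=(X^1)^2-(X^0)^2$ on a region $|\rho^2|<\epsilon$.

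The remaining field equations follow from regularity. Let $J_\nu=\rD^\mu F_{\mu\nu}$ and $E_{\mu\nu}=B_{\mu\nu}-T_{\mu\nu}$. We have solved $J_i=E_{ij}=0$, and time reflection gives $J_t=E_{t\rho}=E_{ti}=0$. The components $J_\rho$, $E_{\rho i}$ and $E_{\rho\rho}$ are bounded as $\rho\to0$, because $\partial_\rho=\partial/\partial X^1$ at $t=0$. The identity $\rD^\mu J_\mu=0$ reads $\partial_\rho(\rho\sqrt\gamma\,J_\rho)=0$, so $J_\rho=0$. Consequently $E_{\mu\nu}$ is conserved. It is also traceless, which means $E^t{}_t=-E_{\rho\rho}$, and its conservation law becomes
\begin{equation}
 \partial_\rho\left(\rho\sqrt\gamma\,E_{\rho i}\right)=0,\qquad
 \partial_\rho\left(\rho^2\sqrt\gamma\,E_{\rho\rho}\right)=0 .
\end{equation}
Boundedness again forces these components to vanish. All the field equations hold for $X^1>|X^0|$ and, by analyticity, throughout $|\rho^2|<\epsilon$.

Lastly, pick $\rho_0>0$ with $\rho_0^2<\epsilon$ and multiply the metric by $4\rho_0^2/(\rho_0^2-\rho^2)^2$. The surface $\rho=\rho_0$ becomes an asymptotically locally anti-de Sitter boundary. The Riegert metric with $c>0$ arises from a product of two surfaces in the same way. Causal curves project to causal curves of the Minkowski plane, so no signal reaches the boundary from $X^0>|X^1|$. We have proved the following.

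\emph{For every $N$, every $e^2>0$ and all analytic data $(\gamma_0,\gamma_1,a_0)$, there is a unique analytic solution of the form \eqref{ansatz} near $\rho=0$. A neighborhood of its horizon is conformal to a static, asymptotically locally anti-de Sitter black hole with bifurcation surface $\cal H$.}

The nonextremal meronic black holes correspond to a round $\gamma_0$, a constant multiple of it for $\gamma_1$, and the meron for $a_0$. Keep ${\cal H}=S^2$, but take instead
\begin{equation}\label{full}
 a_0=(1-x^2)\sum_{k=1}^{N^2-1}x^k\,Y_k\,\rd\phi,\qquad x=\cos\theta,
\end{equation}
where the $Y_k$ form a basis of $\mathfrak{su}(N)$. Parallel transport along a meridian is trivial. The polynomials $\partial_x[(1-x^2)x^k]$ are linearly independent, so the values of $F_{x\phi}$ along that meridian span $\mathfrak{su}(N)$. The holonomy group is therefore SU($N$), and the solution is not an embedding from any proper subgroup.

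The geometry of the horizon is equally free. In an orthonormal frame tangent to $\cal H$, the Weyl tensor of \eqref{ansatz} at $X=0$ has
\begin{equation}
 W_{1212}=\frac13\left(K_0+\gamma_0^{ij}\gamma_{1\,ij}\right),
\end{equation}
where $K_0$ is the Gaussian curvature of $\gamma_0$. The product $3W_{1212}\,\gamma_0$ does not depend on the conformal frame, and the choice $\gamma_1=\frac12(1-K_0)\gamma_0$ makes it equal to $\gamma_0$. Every analytic metric on $\cal H$, including one without isometries, thus occurs as this invariant horizon geometry.

The construction also applies to the horizon of a C-metric, $\gamma_0=\rd x^2/G+G\,\rd\phi^2$, with $G(x)$ positive between simple zeros at $x=\pm1$. Take $\gamma_1$ to be a constant multiple of $\gamma_0$ and $a_0$ as in Eq.~\eqref{full}. Near either pole, these data are analytic for a suitable period of $\phi$, so the series converges there. Its coefficients do not depend on $\phi$, and the original period can then be restored. This gives solutions with the horizon and conical singularities of the C-metrics of Ref.~\cite{FA}, but with holonomy SU($N$).

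\section{Final Remarks}

We have shown that, at $e^2=\kappa$, the Bach-Yang-Mills equations have a sector governed by the Laplace equation. It contains asymptotically flat configurations of arbitrarily many black holes, and stationary, nonstatic ones with an anti-de Sitter boundary. This extends the one-center solution of Ref.~\cite{FL} to all IWP metrics. In comparison with Ref.~\cite{FA}, the holonomy is non-Abelian, and spherical symmetry is broken without an axis or conical singularities.

For arbitrary coupling, we have enlarged the finite-dimensional family of nonextremal meronic black holes to one parameterized by free analytic functions on the horizon. To our knowledge, it provides the first black holes of conformal gravity with holonomy SU($N$) for $N>2$. In Einstein gravity with a negative cosmological constant, an existence theorem for spherically symmetric SU($N$) black holes is given in Ref.~\cite{BW}.

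The two families have different limitations. The closed-form black holes are extremal, have holonomy algebra $\mathfrak{su}$(2), and need one of the couplings \eqref{kappa}. For the series solutions we have not estimated $\epsilon$, we do not prescribe the boundary metric, and we make no claim of asymptotic flatness. The stability of both families remains open.

The relation to the backgrounds of Refs.~\cite{GM,KZ}, together with the cancellation between Weyl and gauge curvatures found for ${\cal N}=1$ backgrounds in Ref.~\cite{CM}, suggests that \eqref{solution} is a supersymmetric solution of ${\cal N}=2$ conformal supergravity. Our derivation does not use this, and we have not verified it. It would also be of interest to know whether asymptotically flat black holes can remain in equilibrium when $e^2\neq\kappa$.

\begin{thebibliography}{99}

\bibitem{Majumdar} S.~D.~Majumdar, Phys. Rev. {\bf 72}, 390 (1947).
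\bibitem{Papapetrou} A.~Papapetrou, Proc. Roy. Irish Acad. A {\bf 51}, 191 (1947).
\bibitem{HH} J.~B.~Hartle and S.~W.~Hawking, Commun. Math. Phys. {\bf 26}, 87 (1972).
\bibitem{Perjes} Z.~Perj\'es, Phys. Rev. Lett. {\bf 27}, 1668 (1971).
\bibitem{IW} W.~Israel and G.~A.~Wilson, J. Math. Phys. {\bf 13}, 865 (1972).
\bibitem{Bueno} P.~Bueno, P.~Meessen, T.~Ort\'in and P.~F.~Ram\'irez, ``$N=2$ Einstein-Yang-Mills' static two-center solutions,'' arXiv:1410.4160.
\bibitem{Meessen} P.~Meessen, T.~Ort\'in and P.~F.~Ram\'irez, ``Dyonic black holes at arbitrary locations,'' JHEP {\bf 10} (2017) 066.
\bibitem{BV} Y.~Brihaye and Y.~Verbin, Phys. Rev. D {\bf 81}, 044041 (2010), arXiv:0910.0973.
\bibitem{FL} Z.-Y.~Fan and H.~L\"u, ``SU(2)-colored (A)dS black holes in conformal gravity,'' JHEP {\bf 02} (2015) 013, arXiv:1411.5372.
\bibitem{FA} D.~Flores-Alfonso, ``Non-Abelian black holes in conformal gravity,'' arXiv:2412.08734.
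\bibitem{AD} L.~Avil\'es and B.~Diez, ``(Super-)renormalizable hairy meronic black holes,'' arXiv:2604.25844.
\bibitem{DG} B.~Diez and L.~Guajardo, ``Merons beyond Yang-Mills theory,'' arXiv:2604.14046.
\bibitem{CD} J.~M.~Charap and M.~J.~Duff, Phys. Lett. B {\bf 69}, 445 (1977).
\bibitem{AHS} M.~F.~Atiyah, N.~J.~Hitchin and I.~M.~Singer, Proc. Roy. Soc. Lond. A {\bf 362}, 425 (1978).
\bibitem{EH} G.~Etesi and T.~Hausel, Phys. Lett. B {\bf 514}, 189 (2001).
\bibitem{Riegert} R.~J.~Riegert, Phys. Rev. Lett. {\bf 53}, 315 (1984).
\bibitem{AS} W.~Ambrose and I.~M.~Singer, Trans. Amer. Math. Soc. {\bf 75}, 428 (1953).
\bibitem{GM} R.~K.~Gupta and S.~Murthy, ``All solutions of the localization equations for $N=2$ quantum black hole entropy,'' JHEP {\bf 02} (2013) 141.
\bibitem{KZ} C.~Klare and A.~Zaffaroni, ``Extended supersymmetry on curved spaces,'' arXiv:1308.1102.
\bibitem{Plebanski} J.~F.~Pleba\'nski, J. Math. Phys. {\bf 18}, 2511 (1977).
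\bibitem{CDJM} R.~Capovilla, J.~Dell, T.~Jacobson and L.~Mason, Class. Quantum Grav. {\bf 8}, 41 (1991).
\bibitem{Derdzinski} A.~Derdzi\'nski, Compositio Math. {\bf 49}, 405 (1983).
\bibitem{PR} R.~Penrose and W.~Rindler, \emph{Spinors and Space-Time}, Vol.~2 (Cambridge University Press, 1986), Sec.~6.8.
\bibitem{VG} M.~S.~Volkov and D.~V.~Gal'tsov, JETP Lett. {\bf 50}, 346 (1989).
\bibitem{Bizon} P.~Bizo\'n, Phys. Rev. Lett. {\bf 64}, 2844 (1990).
\bibitem{CRT} P.~T.~Chru\'sciel, H.~S.~Reall and P.~Tod, Class. Quantum Grav. {\bf 23}, 2519 (2006).
\bibitem{GL} C.~R.~Graham and J.~M.~Lee, Adv. Math. {\bf 87}, 186 (1991).
\bibitem{BG} M.~S.~Baouendi and C.~Goulaouic, J. Differential Equations {\bf 22}, 268 (1976).
\bibitem{KR} S.~Kichenassamy and A.~D.~Rendall, Class. Quantum Grav. {\bf 15}, 1339 (1998).
\bibitem{Moncrief} V.~Moncrief, Ann. Phys. (N.Y.) {\bf 141}, 83 (1982).
\bibitem{BW} J.~E.~Baxter and E.~Winstanley, Class. Quantum Grav. {\bf 25}, 245014 (2008).
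\bibitem{CM} D.~Cassani and D.~Martelli, ``Supersymmetry on curved spaces and superconformal anomalies,'' arXiv:1307.6567.

\end{thebibliography}

\end{document}
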